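\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
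\newcommand{\catgp}{\mathcal{GP}}
\newcommand{\cath}{\mathcal{H}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\wti}{\widetilde}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Test Modules for the Stability of Gorenstein Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stability of Gorenstein projective modules can be tested
with one free module. Let $R$ be a ring of cardinality at most
$\aleph_{n+1}$, where $n$ is finite, and let $G$ be an exact sequence of
Gorenstein projective $R$-modules of arbitrary size. The cokernels in $G$ are
Gorenstein projective if and only if $\Hom_R(G,R^{(\aleph_n)})$ is exact.
The proof also shows that Gorenstein projective modules are Gorenstein flat
over every ring of cardinality less than $\aleph_\omega$, a bound that is
best possible. If $\kappa$ is an $\omega_1$-strongly compact cardinal, then
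the free module of rank $\kappa$ is a test module over every ring. Over a
commutative noetherian ring of finite Krull dimension we determine all test
modules of finite flat dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring, and consider an exact sequence of Gorenstein projective
$R$-modules
$$G=\cdots\xra{\partial^G_2}G_1\xra{\partial^G_1}G_0\xra{\partial^G_0}\cdots.$$
For commutative $R$, the main theorem of Sather-Wagstaff, Sharif, and
White~\cite{ssw} says that $\coker(\partial^G_1)$ is Gorenstein projective
provided that both $\Hom_R(G,H)$ and $\Hom_R(H,G)$ are exact whenever $H$ is
Gorenstein projective. Huang~\cite{huang} extends this to the Gorenstein
category of any additive subcategory of an abelian category. It is also known,
over any ring, that one only needs $\Hom_R(G,H)$ to be exact for all
projective $H$; see Bouchiba~\cite{bouchiba} and Xu and Ding~\cite{xuding}.

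This still leaves a proper class of conditions to check. Here we ask whether
a single module $H$, independent of $G$, is enough. For complexes of
projective modules there are recent answers under finiteness conditions.
Hua, Li, and Zhang~\cite{hlz} show that $R^{(\aleph_0)}$ detects total
acyclicity when $R$ is finite over a commutative noetherian ring. Zhang and
Dai~\cite{zd} extend this to noetherian PI rings, and they use sums of
$\aleph_m$ copies of a module to treat resolutions whose terms have at most
$\aleph_m$ generators. Our first result requires no chain condition on the
ring and no bound on the complex, and the rank it uses may be smaller than the
cardinality of the ring. It is contained in Corollary~\ref{main}.

\begin{intthm}\label{thma}
Let $n\geq 0$ be an integer and $R$ a ring with $|R|\leq\aleph_{n+1}$. For an
exact sequence $G$ of Gorenstein projective $R$-modules, each
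$\coker(\partial^G_i)$ is Gorenstein projective if and only if
$\Hom_R(G,R^{(\aleph_n)})$ is exact.
\end{intthm}

The argument yields more. Over every ring of cardinality less than
$\aleph_\omega$, the Gorenstein projective modules are Gorenstein flat and
form a special precovering class; see Corollary~\ref{pgf}. This was known
for coherent rings of that size. Gorenstein projective modules that are not
Gorenstein flat were found by C.~Zhang~\cite{czhang}, and an example
in~\cite{zd} shows that our bound $\aleph_\omega$ is sharp.

So larger rings call for a different method. Ours uses a set-theoretic
hypothesis, and it produces one rank that works for all rings at once. This
result is also contained in Corollary~\ref{main}.

\begin{intthm}\label{thmb}
Let $\kappa$ be an $\omega_1$-strongly compact cardinal, or assume the normal
measure axiom and set $\kappa=2^{\aleph_0}$. Let $R$ be any ring. For an exact
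sequence $G$ of Gorenstein projective $R$-modules, each $\coker(\partial^G_i)$
is Gorenstein projective if and only if $\Hom_R(G,R^{(\kappa)})$ is exact.
\end{intthm}

We do not know whether ZFC alone provides a free test module for every ring;
see Question~\ref{open}. In the classical setting, on the other hand, one can
say exactly which modules of finite flat dimension will serve, and in
particular when $R$ itself will. This is Theorem~\ref{classify}.

\begin{intthm}\label{thmc}
Let $R$ be a commutative noetherian ring of finite Krull dimension and $H$ an
$R$-module of finite flat dimension. The following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item Every exact sequence $G$ of Gorenstein projective $R$-modules such that
$\Hom_R(G,H)$ is exact has Gorenstein projective cokernels.
\item The cosupport of $H$ contains the non-Gorenstein locus of $R$.
\end{enumerate}
\end{intthm}

Theorems~\ref{thma} and~\ref{thmb} rest on two statements about abelian
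groups, one of nonvanishing and one of vanishing. These are proved in
Section~\ref{sec2} and applied to modules in Section~\ref{sec3}.
Section~\ref{sec4} deals with particular classes of rings.

\section{Complexes, Purity, and Derived Limits}\label{sec1}

This section fixes our conventions and records the results that we quote.

\begin{defn}\label{basic}
Throughout, $R$ is an associative ring with identity, and modules are left
modules unless we say otherwise. We write $M^{(I)}$ for a direct sum and $M^I$
for a product of copies of $M$. For a class $\cath$ of modules, $M\perp\cath$
means that $\ext^{\geq1}_R(M,H)=0$ for all $H\in\cath$. Hom-complexes are
formed with products.

Let $P$ be a complex of projective modules. A module or complex $Y$ is
\emph{$P$-acyclic} if $\Hom_R(P,Y)$ is exact. The complex $P$ is
\emph{totally acyclic} if it is exact and every projective module is
$P$-acyclic. The cokernels of the differentials in such complexes form the
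class $\catgp(R)$ of \emph{Gorenstein projective} modules. This class is closed
under extensions by~\cite[(2.5)]{holm}.
\end{defn}

\begin{defn}\label{pure}
A complex $Y$ is \emph{pure exact} if $\Hom_R(K,Y)$ is exact for each finitely
presented module $K$; equivalently, if $U\otimes_RY$ is exact for each finitely
presented right module $U$. Set $N^+=\Hom_{\bbz}(N,\mathbb{Q}/\bbz)$. The
natural map $N\to N^{++}$ is a pure monomorphism into a pure-injective module.

For a module $M$, let $\Def(M)$ be the smallest class that contains $M$ and is
closed under products, direct limits, and pure submodules. It is also closed
under $N\mapsto N^{++}$ and under quotients by pure submodules;
see~\cite[Sec.~3.4]{prest}.

If $\lambda\geq|R|$ is infinite, then any $\lambda$ elements of a module lie in
a pure submodule of cardinality at most $\lambda$; see~\cite[(5.3.12)]{ej}.
Hence every module is the union of a continuous chain of pure submodules,
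starting at $0$, whose successive quotients have cardinality at most $\lambda$.
\end{defn}

\begin{defn}\label{limits}
Directed sets are nonempty. For an inverse system $A$ of abelian groups on a
directed set $\Lambda$, the groups $\Lim^i_\Lambda A$ are the cohomology of the
\emph{Roos complex}, with terms
$\prod_{\lambda_0\leq\cdots\leq\lambda_i}A_{\lambda_0}$. This complex is
obtained by applying $\Hom(-,A)$ to a projective resolution of the constant
system $\bbz$. We use the following theorems of Mitchell~\cite{mitchell} and
Goblot~\cite{goblot}, respectively.
\begin{enumerate}[\quad(L1)]
\item Pulling back along an order-preserving map of directed sets with cofinal
image induces an isomorphism on each $\Lim^i$.
\item If $|\Lambda|<\aleph_n$, then $\Lim^i_\Lambda A=0$ for all $i>n$ and all $A$.
\end{enumerate}
In particular, a system on $X$ may be viewed as a system on $X\times E$, for
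any directed set $E$, without changing its derived limits.
\end{defn}

\begin{defn}\label{fine}
An infinite cardinal $\kappa$ \emph{has fine measures} if, for every set $I$,
there is a countably additive probability measure $\mu$, defined on all subsets
of $[I]^{\leq\kappa}=\{a\subseteq I\mid |a|\leq\kappa\}$, such that
$\mu\{a\mid\xi\in a\}=1$ for each $\xi\in I$.

Following Bagaria and Magidor~\cite{bm}, an uncountable cardinal $\kappa$ is
\emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to
a countably complete ultrafilter; strongly compact cardinals are examples. Such
a $\kappa$ has fine measures, since the sets $\{a\mid\xi\in a\}$ lie in a
$\kappa$-complete filter on $[I]^{\leq\kappa}$. The \emph{normal measure axiom}
includes the assertion that $2^{\aleph_0}$ has fine measures. It is consistent
relative to a supercompact cardinal; see~\cite[\S545, \S555]{fremlin}.
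\end{defn}

\begin{lem}\label{acyc}
Let $P$ be a complex of projective $R$-modules.
\begin{enumerate}[\quad\rm(a)]
\item Products and direct summands of $P$-acyclic complexes are $P$-acyclic.
A complex $Y$ of $P$-acyclic modules with $Y_i=0$ for $i\gg0$ is $P$-acyclic.
\item A bounded exact complex is $P$-acyclic. Thus, $P$-acyclicity of a bounded
complex depends only on its isomorphism class in the derived category.
\item A pure exact complex is $P$-acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Hom_R(P,-)$ preserves products and short exact sequences of
complexes. Induction on length then gives (b) and the bounded case of (a). For
general $Y$ as in (a), the complex $\Hom_R(P,Y)$ is the limit of the tower of
exact complexes $\Hom_R(P,Y_{\geq -k})$, where $Y_{\geq-k}$ is the hard
truncation. The maps in the tower are surjective, so the limit is exact.
Part (c) follows from Emmanouil's theorem~\cite{emmanouil} that every morphism
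from a complex of pure-projective modules to a pure exact complex is
null-homotopic.
\end{proof}

\section{Results on Abelian Groups}\label{sec2}

No ring appears in this section. Only Propositions~\ref{key} and~\ref{cech} are
used later, so the reader may prefer to begin with their statements and return
to the proofs afterwards. We start with a device for building cohomology
classes by recursion.

\begin{lem}\label{glue}
Fix $n\geq0$. Let $X$ be a directed set, and let $E$ be the union of a
continuous increasing chain of directed subsets $(E_\alpha)_{\alpha<\omega_n}$
with $|X\times E_\alpha|<\aleph_n$. Let $B$ be an inverse system on $X$, and let
$A\subseteq B$ be a subsystem on $X\times E$. Set $H=\Lim^n_XB$, and let
$H_\alpha\subseteq H$ be the image of $\Lim^n_{X\times E_\alpha}A$.

Suppose that $\Gamma_\alpha\subseteq H$ are subsets with
$\Gamma_\alpha+H_\alpha=H$. Then there is a class
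$z\in\Lim^n_{X\times E}(B/A)$ whose restriction to $X\times E_{\alpha+1}$ is the
image of an element of $\Gamma_\alpha$, for each $\alpha<\omega_n$.
\end{lem}

\begin{proof}
By (L1), (L2), and the long exact sequence, we have
$\Lim^n_{X\times E_\alpha}(B/A)=H/H_\alpha$. We construct Roos cocycles
$z_\alpha$ on $X\times E_\alpha$, each extending the earlier ones. Start with
$z_0=0$ and take unions at limit ordinals. Given $z_\alpha$, choose
$\gamma\in\Gamma_\alpha$ representing its class, and let $z'$ be a cocycle on
$X\times E_{\alpha+1}$ representing the image of $\gamma$. On $X\times E_\alpha$
we have $z'-z_\alpha=\delta t$ for some cochain $t$. Extend $t$ by zero and set
$z_{\alpha+1}=z'-\delta t$. The union of the $z_\alpha$ represents the required
class.
\end{proof}

\begin{defn}\label{fubini}
Set $X_n=\omega_0\times\cdots\times\omega_n$ with the product order, and let
$X_{-1}$ be a point. Define proper filters $\mathcal F_n$ on $X_n$ as follows.
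Set $\mathcal F_{-1}=\{X_{-1}\}$, and put $U$ in $\mathcal F_n$ if the section
$\{x\in X_{n-1}\mid (x,\xi)\in U\}$ is in $\mathcal F_{n-1}$ for all
sufficiently large $\xi<\omega_n$. The phrase ``almost all'' refers to these
filters.

Write $x\succ f$ if $x_i>f_i$ for each $i$. For a family $V=(V_x)_{x\in X_n}$
of abelian groups, set
$$T(V)_f=\bigoplus_{x\succ f}V_x\qquad\text{and}\qquad
S(V)=\Bigl(\prod_{x}V_x\Bigr)\Big/\{v\mid v(x)=0\text{ for almost all }x\}.$$
With the inclusion maps, $T(V)$ is an inverse system indexed by $f\in X_n$.
A single group is regarded as a constant family.
\end{defn}

The next lemma is a form of Mitchell's nonvanishing theorem~\cite{mitchell}
that keeps track of supports. Zhang and Dai~\cite[Sec.~2]{zd} use Kuratowski's
free set theorem for a related purpose.

\begin{lem}\label{eval}
For each $n\geq-1$ there are homomorphisms
$e_n\colon\Lim^{n+1}_{X_n}T(V)\to S(V)$, natural in $V$, and a class
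$u_n\in\Lim^{n+1}_{X_n}T(\bbz)$ such that $e_n(u_n)$ is the constant
function $1$.
\end{lem}

\begin{proof}
Let $e_{-1}$ be the identity and $u_{-1}=1$. Now let $n\geq0$. For
$\xi<\omega_n$ let $V^\xi$ be the family $(V_{(x,\xi)})_{x\in X_{n-1}}$, and set
$B=\bigoplus_{\xi}T(V^\xi)$, a system on $X_{n-1}$. On
$X_n=X_{n-1}\times\omega_n$ it has the subsystem
$T(V)_{(f,\beta)}=\bigoplus_{\xi>\beta}T(V^\xi)_f$. Since
$|X_{n-1}|<\aleph_n$, we get from (L1) and (L2) an exact sequence
$$\Lim^n_{X_{n-1}}B\to\Lim^n_{X_n}(B/T(V))\xra{\partial}
\Lim^{n+1}_{X_n}T(V)\to0.$$
Given $z$ in the middle group, restrict it to $X_{n-1}\times\{\xi\}$ and project
onto the summand $T(V^\xi)$ to get $z^\xi\in\Lim^n_{X_{n-1}}T(V^\xi)$. A Roos
cochain for $B$ on $X_{n-1}$ has fewer than $\aleph_n$ entries, each involving
finitely many summands. So if $z$ comes from the left-hand group, then
$z^\xi=0$ for all large $\xi$. Now $S(V)$ is the quotient of
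$\prod_\xi S(V^\xi)$ by the eventually zero sequences. Hence the formula
$e_n(\partial z)=(e_{n-1}(z^\xi))_\xi$ gives a well-defined natural map.

For $V=\bbz$, apply Lemma~\ref{glue} with $X=X_{n-1}$, $E=\omega_n$,
$E_\alpha=\{\beta\mid\beta<1+\alpha\}$, and $A=T(\bbz)$. Let $\Gamma_\alpha$ be
the set of classes in $H$ whose projection to the summand with index $1+\alpha$
is $u_{n-1}$. Over $X\times E_\alpha$ this summand is contained in $A$, so all
of its classes lie in $H_\alpha$, and $\Gamma_\alpha+H_\alpha=H$. The resulting
class $z$ has $z^\xi=u_{n-1}$ for all $\xi\geq1$, and we set $u_n=\partial z$.
\end{proof}

Here is the main ingredient of Theorem~\ref{thma}. It produces a nonzero class
in the highest degree allowed by (L2), using groups that are smaller than the
index set. The first step of the proof adapts the classical construction of a
Luzin gap from the branches of a binary tree.

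\begin{prop}\label{key}
Fix $n\geq0$. There are a directed set $J$ of cardinality $\aleph_{n+1}$ and an
inverse system $W$ on $J$ of free abelian groups of rank at most $\aleph_n$ with
the following property. Let $D$ be a directed set with least element $0$ and
$|D|\leq\aleph_{n+1}$, and let $(Y_d)_{d\in D}$ be a decreasing family of
nonzero subgroups of an abelian group $Y$. Then the map
$$\Lim^{n+2}_{J\times D}(W_j\otimes_\bbz Y_d)\to\Lim^{n+2}_J(W_j\otimes_\bbz Y)$$
induced by restriction to $J\times\{0\}$ and the inclusion $Y_0\subseteq Y$ is
nonzero.
\end{prop}

\begin{proof}
Set $X=X_n$. Let $m\geq 0$ be least such that $2^{\aleph_m}>\aleph_n$, so that
$m\leq n$. Choose distinct functions $r_\alpha\colon\omega_m\to\{0,1\}$ for
$\alpha<\omega_{n+1}$. For $\beta<\omega_m$, let $2^\beta$ denote the set of
functions $\beta\to\{0,1\}$; it has at most $\aleph_n$ elements. Set
\begin{align*}
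\Omega&=\{(x,t,i)\mid x\in X,\ t\in2^{x_m},\ i<\omega\},\\
\Omega_\alpha&=\{(x,t,i)\in\Omega\mid t=r_\alpha|x_m\}.
\end{align*}
Then $|\Omega|=\aleph_n$. Let $[\alpha]^{<\omega}$ be the set of finite subsets
of $\alpha$, ordered by inclusion, and set $J=X\times[\omega_{n+1}]^{<\omega}$.
Let $W_{(f,F)}$ be free on the triples $(x,t,i)$ with $x\succ f$ that lie in no
$\Omega_\alpha$ with $\alpha\in F$. The transition maps are the inclusions.

Let $D$ and the $Y_d$ be given. Write $D$ as the union of a continuous
increasing chain $(D_\alpha)_{\alpha<\omega_{n+1}}$ of directed subsets that
contain $0$ and have cardinality at most $\aleph_n$. We will use
Lemma~\ref{glue}, with $n+1$ in place of $n$, for the data
\begin{gather*}
E=[\omega_{n+1}]^{<\omega}\times D,\qquad
E_\alpha=[\alpha]^{<\omega}\times D_\alpha,\\
V_x=Y^{(2^{x_m}\times\omega)},\qquad B=T(V),\qquad
A_{(f,F,d)}=W_{(f,F)}\otimes Y_d\subseteq B_f.
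\end{gather*}
For $h\in H=\Lim^{n+1}_XB$, choose $\wti h\in\prod_xV_x$ representing $e_n(h)$.
Let $p_h(x,t)\in\{0,1\}$ be the parity of the number of $i<\omega$ such that
$\wti h(x)(t,i)\neq0$. Set
$$\Gamma_\alpha=\{h\in H\mid p_h(x,r_\alpha|x_m)=r_\alpha(x_m)
\text{ for almost all }x\}.$$
This set does not depend on the choice of representatives. Let
$\pi_\alpha\colon B\to T(Y^{(\omega)})$ be the projection onto the coordinates
in $\Omega_\alpha$. By the naturality of $e_n$, whether $h$ is in
$\Gamma_\alpha$ depends only on $\pi_\alpha(h)$.

\emph{Step 1: no $h$ lies in every $\Gamma_\alpha$.}
Suppose that $h$ does. By Definition~\ref{fubini}, for each $\alpha$ there are
$x''\in\omega_{m+1}\times\cdots\times\omega_n$ (the empty tuple if $m=n$) and
$\beta<\omega_m$ such that, for every $\xi$ with $\beta\leq\xi<\omega_m$, one
has
\begin{equation}\tag{$\ast$}\label{parity}
p_h((x',\xi,x''),r_\alpha|\xi)=r_\alpha(\xi)
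\quad\text{for almost all }x'\in X_{m-1}.
\end{equation}
There are at most $\aleph_n$ triples $(x'',\beta,r_\alpha|\beta)$, so two
ordinals $\alpha\neq\alpha'$ yield the same one. Let $\xi$ be least with
$r_\alpha(\xi)\neq r_{\alpha'}(\xi)$; then $\xi\geq\beta$. Some $x'$
satisfies~\eqref{parity} for both $\alpha$ and $\alpha'$. The two left sides are
equal and the two right sides are not, a contradiction.

\emph{Step 2: one has $\Gamma_\alpha+H_\alpha=H$.}
Fix $h\in H$. We need $w\in H_\alpha$ with $h+w\in\Gamma_\alpha$. For
$d\in D_\alpha$, let $Z_d$ be the free abelian group on
$\{d'\in D_\alpha\mid d'\geq d\}$. Summing coefficients gives a surjection
$T(Z_d)_f\to T(\bbz)_f$ of systems on $X\times D_\alpha$. By (L2), the class
$u_n$ lifts to a class $u\in\Lim^{n+1}_{X\times D_\alpha}T(Z_d)_f$. Let
$v\in\Lim^{n+1}_XT(Z_0)$ be the image of $u$ under the inclusions
$Z_d\subseteq Z_0$. Since $e_n(u_n)=1$, we can represent $e_n(v)$ by a function
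$\wti v\colon X\to Z_0$ such that each $\wti v(x)$ has coefficient sum $1$. As
$D$ is directed, for each $x$ there is an element $y_x\neq0$ that lies in $Y_d$
for all $d$ in the finite support of $\wti v(x)$.

Define $\psi_x\colon Z_0\to V_x$ as follows. If
$p_h(x,r_\alpha|x_m)=r_\alpha(x_m)$, set $\psi_x=0$. Otherwise choose $i$ with
$\wti h(x)(r_\alpha|x_m,i)=0$. Let $\psi_x$ send each basis element in the
support of $\wti v(x)$ to $y_x$, placed in coordinate $(r_\alpha|x_m,i)$, and
send the other basis elements to $0$. Set $w=T(\psi)(v)$. Then $e_n(w)$ is
represented by $x\mapsto\psi_x(\wti v(x))$. Adding this function to $\wti h$
changes the parity at $(x,r_\alpha|x_m)$ exactly where it was wrong, so
$h+w\in\Gamma_\alpha$.

Consider the triples $(f,F,d)\in X\times E_\alpha$ such that
$r_\alpha|f_m\neq r_\beta|f_m$ for all $\beta\in F$. They form a cofinal subset
$\Lambda$ of $X\times E_\alpha$, because $F$ is finite and $\alpha\notin F$. For
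such a triple, $T(\psi)$ maps $T(Z_d)_f$ into $A_{(f,F,d)}$. Pulling $u$ back to
$\Lambda$ and applying $T(\psi)$ therefore gives a class in
$\Lim^{n+1}_\Lambda A$ with image $w$. By (L1), we have $w\in H_\alpha$.

\emph{Step 3: the nonzero class.}
Lemma~\ref{glue} now provides $z\in\Lim^{n+1}_{J\times D}(B/A)$ which agrees on
$X\times E_{\alpha+1}$ with the image of some $\gamma_\alpha\in\Gamma_\alpha$.
Let $\bar z$ be the image of $z$ in $\Lim^{n+1}_J(B/(W\otimes Y))$. The map in
the statement takes the connecting image $\partial z\in\Lim^{n+2}_{J\times D}A$
to $\partial\bar z$. Suppose that $\partial\bar z=0$. Then $\bar z$ is the image
of some $h\in H$. Over the subset $X\times\{\{\alpha\}\}$ of $J$, the map
$\pi_\alpha$ factors through $B/(W\otimes Y)$. Since $(\{\alpha\},0)$ is in
$E_{\alpha+1}$, it follows that $\pi_\alpha(h)=\pi_\alpha(\gamma_\alpha)$. Thus
$h$ lies in every $\Gamma_\alpha$, contrary to Step 1.
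\end{proof}

We turn to the vanishing result behind Theorem~\ref{thmb}. Strongly compact
cardinals are used to trivialize coherent families by Bergfalk and
Lambie-Hanson~\cite{blh}, and the use of a real-valued measure is in the spirit
of Nyikos~\cite{nyikos}.

\begin{defn}\label{cechdef}
Fix a set $I$ and an infinite cardinal $\kappa$, and set $D=[I]^{\leq\kappa}$.
For $\sigma=(a_1,\dots,a_k)\in D^k$, set $I_\sigma=a_1\cap\cdots\cap a_k$, with
$I_\sigma=I$ when $k=0$. Let $\sigma^i$ be $\sigma$ with $a_i$ omitted. For an
abelian group $Y$, define a cochain complex $\check C(Y)$ in degrees $k\geq0$ by
$$\check C^k(Y)=\prod_{\sigma\in D^k}Y^{(I_\sigma)},\qquad
(\delta f)(\sigma)=\sum_{i=1}^k(-1)^{k-i}f(\sigma^i)|_{I_\sigma}
\quad\text{for }\sigma\in D^k.$$
\end{defn}

\begin{prop}\label{cech}
If $\kappa$ has fine measures, then $\check C(Y)$ is exact for all $I$ and $Y$.
\end{prop}

\begin{proof}
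Exactness in degree $0$ is clear. Let $f$ be a cocycle of degree $m\geq1$, and
let $\mu$ be as in Definition~\ref{fine}. Define $N_0=1$ and $N_k=1+kN_{k-1}$,
and set $\epsilon=1/N_m$. For $\xi\in I$, set $D_\xi=\{a\in D\mid\xi\in a\}$.
Call $\sigma\in D_\xi^m$ \emph{$\xi$-bad} if $f(\sigma)(\xi)\neq0$. By
descending induction on $k<m$, call $\sigma\in D^k_\xi$ \emph{$\xi$-bad} if
$$\mu\{b\in D_\xi\mid(\sigma,b)\text{ is $\xi$-bad}\}\geq\epsilon.$$
The other tuples in $D_\xi^k$, for $k\leq m$, are \emph{$\xi$-good}.

Each tuple is $\xi$-bad for only finitely many $\xi$. In length $m$ this holds
because $f(\sigma)$ has finite support. Suppose that a shorter tuple $\sigma$ is
$\xi$-bad for infinitely many $\xi$. By countable additivity, given an infinite
sequence of sets of measure at least $\epsilon$, some point lies in infinitely
many of them. So some $(\sigma,b)$ is $\xi$-bad for infinitely many $\xi$, and
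the claim follows by descending induction.

Fix $\xi$. Let $L_k$ be the free abelian group on $D_\xi^k$, with
$\partial\sigma=\sum_i(-1)^{k-i}\sigma^i$. Appending an entry $b\in D_\xi$
extends linearly to chains and satisfies $\partial(c,b)=c-(\partial c,b)$. For
any choice of elements $b_\sigma\in D_\xi$, define $h_\xi\colon L_k\to L_{k+1}$
recursively by
$$h_\xi(\sigma)=(\sigma-h_\xi\partial\sigma,\,b_\sigma).$$
Induction on $k$ shows that $\sigma-h_\xi\partial\sigma$ is a cycle involving at
most $N_k$ tuples, and that $\partial h_\xi+h_\xi\partial$ is the identity.

We choose the $b_\sigma$ so that the following holds: if $k<m$ and every
subsequence of $\sigma\in D_\xi^k$ is $\xi$-good, then $h_\xi(\sigma)$ involves
only $\xi$-good tuples. Indeed, by induction $\sigma-h_\xi\partial\sigma$
involves only $\xi$-good tuples. The set of $b\in D_\xi$ that extend one of them
to a $\xi$-bad tuple has measure less than $N_k\epsilon\leq1=\mu(D_\xi)$, and we
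pick $b_\sigma\in D_\xi$ outside it.

Let $f_\xi\colon L_m\to Y$ be the linear extension of
$\sigma\mapsto f(\sigma)(\xi)$. For $\tau\in D^{m-1}$ and $\xi\in I_\tau$, set
$t(\tau)(\xi)=f_\xi(h_\xi\tau)$. This is zero unless some subsequence of $\tau$
is $\xi$-bad. Hence $t(\tau)$ has finite support, and $t\in\check C^{m-1}(Y)$.
Since $f_\xi\partial=0$, we have
$$(\delta t)(\sigma)(\xi)=f_\xi(h_\xi\partial\sigma)
=f_\xi(\sigma-\partial h_\xi\sigma)=f(\sigma)(\xi)$$
for all $\sigma\in D^m$ and $\xi\in I_\sigma$. Thus $f=\delta t$.
\end{proof}

\section{Test Modules}\label{sec3}

This section contains the proofs of Theorems~\ref{thma} and~\ref{thmb}.

\begin{defn}\label{test}
Let $\cath$ be a class of modules such that $M\perp\cath$ for all
$M\in\catgp(R)$; any class of modules of finite projective dimension will do.
We call $\cath$ a \emph{test class} if, whenever $G$ is an exact complex in
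$\catgp(R)$ with $\Hom_R(G,H)$ exact for all $H\in\cath$, each
$\coker(\partial^G_i)$ is in $\catgp(R)$. A module $H$ is a \emph{test module}
if $\{H\}$ is a test class.
\end{defn}

We first reduce to complexes of projective modules. The pushout argument is the
one used in~\cite{ssw}, adapted to a one-sided hypothesis.

\begin{prop}\label{reduce}
Assume that $M\perp\cath$ for all $M\in\catgp(R)$. Then $\cath$ is a test class
if and only if every exact complex $P$ of projective modules for which each
$H\in\cath$ is $P$-acyclic is totally acyclic.
\end{prop}

\begin{proof}
An exact complex of projective modules with Gorenstein projective cokernels is
totally acyclic, and this gives one implication. For the other, let $G$ be as in
Definition~\ref{test}, and set $M_i=\coker(\partial^G_{i+1})$. For $H\in\cath$,
the sequences
$$0\to M_{i+1}\to G_i\to M_i\to0$$
remain exact under $\Hom_R(-,H)$. As $G_i\perp\cath$, we get $\ext^1_R(M_i,H)=0$
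for all $i$, and dimension shifting gives $M_i\perp\cath$.

Let $\mathcal C$ be the class of modules $N^0$ for which there are exact
sequences $0\to N^j\to G^j\to N^{j+1}\to0$, for $j\geq0$, with
$G^j\in\catgp(R)$ and $N^j\perp\cath$. Each $M_i$ is in $\mathcal C$. Given
$N^0\in\mathcal C$, choose an exact sequence $0\to G^0\to Q\to G'\to0$ with $Q$
projective and $G'\in\catgp(R)$, and set $U=Q/N^0$. The exact sequence
$0\to N^1\to U\to G'\to0$ shows that $U\perp\cath$. The pushout $G''$ of
$N^1\to U$ and $N^1\to G^1$ fits into exact sequences
$$0\to G^1\to G''\to G'\to0\qquad\text{and}\qquad0\to U\to G''\to N^2\to0.$$
The first gives $G''\in\catgp(R)$, and then the second gives $U\in\mathcal C$.

So each module in $\mathcal C$ embeds in a projective module with cokernel in
$\mathcal C$. Iterate this, starting from $M_i$, and splice the result with a
projective resolution of $M_i$. This gives an exact complex $P$ of projective
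modules that has $M_i$ among its cokernels, and all of whose cokernels $N$
satisfy $N\perp\cath$. Each $H\in\cath$ is therefore $P$-acyclic. So $P$ is
totally acyclic, and $M_i\in\catgp(R)$.
\end{proof}

The next result is the heart of the paper. The complex $P$ need not be exact,
and neither $P$ nor $M$ is restricted in size.

\begin{thm}\label{definable}
Fix $n\geq0$ and assume $|R|\leq\aleph_{n+1}$. Let $P$ be a complex of
projective $R$-modules and $M$ an $R$-module. If $M^{(\aleph_n)}$ is
$P$-acyclic, then so is every module in $\Def(M)$.
\end{thm}

\begin{proof}
Set $s=n+2$, and let $J$ and $W$ be as in Proposition~\ref{key}. By (L2), the
constant system $\bbz$ on $J$ has projective dimension at most $s$. Truncating
its standard resolution gives a projective resolution $Q$ of length $s$ whose
terms are summands of the original terms. For an abelian group $Y$, set
$$C(Y)=\Hom(Q,W\otimes_\bbz Y)\qquad\text{and}\qquad
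Z(Y)=\HH^s(C(Y))=\Lim^s_J(W\otimes_\bbz Y).$$
The complex $C(Y)$ lies in cohomological degrees $0,\dots,s$. Each of its terms
is, naturally in $Y$, a summand of a product of groups $W_j\otimes Y$. Hence
$C(M)$ is a complex of $R$-modules, and it is $P$-acyclic by
Lemma~\ref{acyc}(a). For a finitely presented left module $K$ and a finitely
presented right module $U$, the functors $\Hom_R(K,-)$ and $U\otimes_R-$ commute
with sums and products, and the latter is right exact. So there are natural
isomorphisms
$$\Hom_R(K,C(M))\cong C(\Hom_R(K,M)),\qquad U\otimes_RZ(M)\cong Z(U\otimes_RM).$$

For a module $N$ with pure-projective resolution $L\to N$, set
$$\mathcal E^i(N)=\HH^i(\Hom_R(L,C(M))).$$
These are contravariant functors of $N$, and a pure short exact sequence induces
a long exact sequence of them. A class $\eta\in\mathcal E^s(N)$ is represented
by a morphism $L\to\shift^sC(M)$. In degree $0$ homology it induces a map
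$\eta_*\colon N\to Z(M)$, compatibly with restriction along maps into $N$.

Suppose that $|N|\leq\aleph_{n+1}$. Then $N$ is the direct limit of a system
$(K_d)_{d\in D}$ of finitely presented modules with $|D|\leq\aleph_{n+1}$. For
$L$ we may take the standard complex with
$L_i=\bigoplus_{d_0\leq\cdots\leq d_i}K_{d_0}$. The external tensor product of
$Q$ with the standard resolution of $\bbz$ on $D$ is a projective resolution of
$\bbz$ on $J\times D$. Therefore
\begin{equation}\tag{$\dagger$}\label{formula}
\mathcal E^i(N)\cong\Lim^i_{J\times D}\bigl(W_j\otimes\Hom_R(K_d,M)\bigr),
\end{equation}
and the map $\mathcal E^i(N)\to\mathcal E^i(K_d)$ is restriction to
$J\times\{d\}$.

\emph{Step 1: if $N'\subseteq N$ is pure, then
$\mathcal E^s(N)\to\mathcal E^s(N')$ is surjective.}
It is enough to show that $\mathcal E^{s+1}(N)=0$ for every module $N$. When
$|N|\leq\aleph_{n+1}$, this follows from~\eqref{formula} and (L2). In general we
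argue as in Auslander's lemma on filtered modules. Write $N$ as the union of a
continuous chain of pure submodules $N_\alpha$ with $N_0=0$ and
$|N_{\alpha+1}/N_\alpha|\leq\aleph_{n+1}$. The Horseshoe Lemma yields a
continuous chain of pure-projective resolutions $L^\alpha\to N_\alpha$ in which
$L^\alpha\to L^{\alpha+1}$ is degreewise split, with cokernel a pure-projective
resolution of $N_{\alpha+1}/N_\alpha$. The union $L$ is a pure-projective
resolution of $N$. Given a cocycle of degree $s+1$ in $\Hom_R(L,C(M))$, we build
compatible primitives of its restrictions to the $L^\alpha$. The obstruction to
extending a primitive from $L^\alpha$ to $L^{\alpha+1}$ lies in
$\mathcal E^{s+1}(N_{\alpha+1}/N_\alpha)=0$, and at limit ordinals we take
unions.

\emph{Step 2: if $N\in\Def(M)$, if $U$ is a finitely presented right module, and
if $0\neq z\in U\otimes_RN$, then $(U\otimes\eta_*)(z)\neq0$ for some
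$\eta\in\mathcal E^s(N)$.}
Choose a pure submodule $N'\subseteq N$ with $|N'|\leq\aleph_{n+1}$ such that
$z$ comes from $U\otimes_RN'$. Write $N'$ as the direct limit of
$(K_d)_{d\in D}$ as above. We may assume that $D$ has a least element $0$ and
that $z$ comes from some $z_0\in U\otimes_RK_0$. Let $z_d$ be the image of $z_0$
in $U\otimes_RK_d$. Set $Y=U\otimes_RM$, and let $Y_d$ be the image of
$$\phi_d\colon\Hom_R(K_d,M)\to Y,\qquad\phi_d(g)=(U\otimes g)(z_d).$$
The $Y_d$ form a decreasing family of subgroups of $Y$.

We claim that $Y_d\neq0$. Consider the class of modules $V$ such that
$(U\otimes g)(z_d)=0$ for all $g\colon K_d\to V$. It is closed under pure
submodules, and also under products and direct limits, since $U$ and $K_d$ are
finitely presented. It does not contain $N$, so it does not contain $M$. This
proves the claim.

Proposition~\ref{key} gives a class in $\Lim^s_{J\times D}(W_j\otimes Y_d)$ with
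nonzero image in $Z(Y)$. By (L2) and~\eqref{formula}, it lifts along the
surjections $W_j\otimes\phi_d$ to $\mathcal E^s(N')$. By Step 1, it lifts
further to some $\eta\in\mathcal E^s(N)$. The element
$(U\otimes\eta_*)(z)$ of $U\otimes_RZ(M)\cong Z(Y)$ is obtained by restricting
$\eta$ to $\mathcal E^s(K_0)\cong Z(\Hom_R(K_0,M))$ and applying $Z(\phi_0)$.
So it is nonzero.

\emph{Step 3: each pure-injective $N\in\Def(M)$ is $P$-acyclic.}
Set $I=\mathcal E^s(N)$, and choose a representative for each of its classes.
Together these give a morphism $L\to(\shift^sC(M))^I$. By Step 2, the induced
map $N\to Z(M)^I$ is a pure monomorphism, so it has a retraction $\rho$. The
augmentation $L\to N$ then factors as
$$L\to(\shift^sC(M))^I\to Z(M)^I\xra{\rho}N.$$
The map $\Hom_R(P,L)\to\Hom_R(P,N)$ is a quasiisomorphism by
Lemma~\ref{acyc}(c), and it factors through an exact complex. Hence
$\Hom_R(P,N)$ is exact.

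Finally, let $N\in\Def(M)$ be arbitrary. By Definition~\ref{pure}, there is a
pure exact sequence $0\to N\to N^0\to N^1\to\cdots$ with each $N^i$
pure-injective and in $\Def(M)$. Step 3 and Lemma~\ref{acyc}(a),(c) show that
$N$ is $P$-acyclic.
\end{proof}

For rings of arbitrary size we have the following substitute.

\begin{thm}\label{sums}
Assume that $\kappa$ has fine measures. Let $R$ be any ring, $P$ a complex of
projective $R$-modules, and $M$ an $R$-module. If $M^{(\kappa)}$ is $P$-acyclic,
then so is $M^{(I)}$ for every set $I$.
\end{thm}

\begin{proof}
For finitely presented $K$ we have
$\Hom_R(K,\check C(M))\cong\check C(\Hom_R(K,M))$. So $\check C(M)$ is pure
exact by Proposition~\ref{cech}, and it is $P$-acyclic by Lemma~\ref{acyc}(c).
For $k\geq1$, the module $\check C^k(M)$ is a product of summands of
$M^{(\kappa)}$. By Lemma~\ref{acyc}(a), the subcomplex formed by these terms is
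$P$-acyclic. Hence so is the quotient $\check C^0(M)=M^{(I)}$.
\end{proof}

\begin{cor}\label{main}
Assume either that $\kappa=\aleph_n$ and $|R|\leq\aleph_{n+1}$ for some integer
$n\geq 0$, or that $\kappa$ has fine measures. An exact complex $G$ in
$\catgp(R)$ has all its cokernels in $\catgp(R)$ if and only if
$\Hom_R(G,R^{(\kappa)})$ is exact.
\end{cor}

\begin{proof}
If the cokernels are Gorenstein projective, then $\ext^1_R(-,R^{(\kappa)})$
vanishes on them, so $\Hom_R(G,R^{(\kappa)})$ is exact. For the converse, let
$P$ be an exact complex of projective modules such that $R^{(\kappa)}$ is
$P$-acyclic. Theorem~\ref{definable} or Theorem~\ref{sums}, with $M=R$, shows
that every free module is $P$-acyclic. So $P$ is totally acyclic, and
Proposition~\ref{reduce} applies.
\end{proof}

\section{Consequences for Particular Rings}\label{sec4}

We begin with small rings. Recall from \v Saroch and
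\v S\v tov\'\i\v cek~\cite{ss} that a module is \emph{projectively coresolved
Gorenstein flat} if it is a cokernel in an exact complex $P$ of projective
modules such that $E\otimes_RP$ is exact for each injective right module $E$.
Such modules are Gorenstein flat by definition. Over any ring, they are
Gorenstein projective and form the left half of a complete hereditary cotorsion
pair; see~\cite[(4.4),(4.9)]{ss}.

\begin{cor}\label{pgf}
If $|R|<\aleph_\omega$, then $\catgp(R)$ is the class of projectively coresolved
Gorenstein flat modules. In particular, every Gorenstein projective module is
Gorenstein flat, and every module has a special Gorenstein projective precover.
\end{cor}

\begin{proof}
Let $P$ be totally acyclic and $E$ an injective right module. Then $E$ is a
summand of $F^+$ for some free module $F$. So $E^+$ is a summand of $F^{++}$,
and it lies in $\Def(R)$. By Theorem~\ref{definable}, the complex
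$\Hom_R(P,E^+)\cong(E\otimes_RP)^+$ is exact. Hence so is $E\otimes_RP$.
\end{proof}

\begin{disc}\label{sharp}
By~\cite[Thm.~D]{zd}, some noetherian ring of cardinality $\aleph_\omega$ has a
Gorenstein projective module that is not Gorenstein flat, and this cardinality
is least among noetherian examples. Corollary~\ref{pgf} shows that it is least
among all examples. The same ring shows that the conclusion of
Theorem~\ref{definable} can fail when $|R|=\aleph_\omega$, however many copies
of $M$ one uses.
\end{disc}

Theorem~\ref{definable} also applies to small complexes over large rings.
Compare this to~\cite[Thm.~A]{zd}, where the number of copies of $M$ equals the
bound on the ranks.

\begin{cor}\label{smallcx}
Let $R$ be any ring and $P$ a complex of free modules of rank at most
$\aleph_{n+1}$. If $M^{(\aleph_n)}$ is $P$-acyclic, then so is every module in
$\Def(M)$.
\end{cor}

\begin{proof}
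The entries of the differentials generate a subring $R'$ with
$|R'|\leq\aleph_{n+1}$, and $P\cong R\otimes_{R'}P'$ for a complex $P'$ of free
$R'$-modules. Restriction of scalars preserves products, direct limits, and pure
submodules, and $\Hom_R(P,-)\cong\Hom_{R'}(P',-)$. Apply
Theorem~\ref{definable} over $R'$.
\end{proof}

Next we consider commutative noetherian rings.

\begin{disc}\label{noeth}
Let $R$ be commutative and noetherian, and let $P$ be an exact complex of
projective modules. By~\cite{hlz}, the following are equivalent: $P$ is totally
acyclic; $E\otimes_RP$ is exact for each injective module $E$; and
$R^{(\aleph_0)}$ is $P$-acyclic. With Proposition~\ref{reduce}, this shows that
$R^{(\aleph_0)}$ is a test module. If $\dim(R)$ is finite, then modules of
finite flat dimension have finite projective dimension by~\cite{jensen,rg}.

For a prime $\p$, let $k(\p)$ be the residue field of $R_\p$. The
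\emph{cosupport} of a module $H$, in the sense of~\cite{bik}, is
$\cosupp(H)=\{\p\mid\rhom_R(k(\p),H)\not\simeq0\}$.
\end{disc}

The following result is Theorem~\ref{thmc}. Its case $H=0$ is the known
characterization of Gorenstein rings in~\cite{ik,ck}, and the mapping cone in
its proof is modeled on the test complex of Christensen and Veliche~\cite{cv}.

\begin{thm}\label{classify}
Let $R$ be a commutative noetherian ring of finite Krull dimension. A module $H$
of finite flat dimension is a test module if and only if $\cosupp(H)$ contains
every prime $\p$ such that $R_\p$ is not Gorenstein.
\end{thm}

\begin{proof}
For a prime $\p$, set $S=R_\p$ and $k=k(\p)$. Let $E$ be the injective hull of
$R/\p$, and let $K$ be the Koszul complex over $S$ on generators of $\p S$. We
use the following observation: for an $R$-complex $U$, the complex
$K\otimes_S(E\otimes_RU)$ is exact only if $E\otimes_RU$ is exact. This follows
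by induction on the number of generators, since an element of $\p$ cannot act
bijectively on a nonzero $\p$-torsion module.

Assume first that $\cosupp(H)$ contains the non-Gorenstein locus. Let $P$ be an
exact complex of projective modules such that $H$ is $P$-acyclic. Injective
modules are sums of modules of the form $E$. So by Proposition~\ref{reduce} and
Remark~\ref{noeth}, it suffices to show that $E\otimes_RP$ is exact for each
$\p$. If $S$ is Gorenstein, this holds because $E$ has finite flat dimension.
We may thus assume that $\p\in\cosupp(H)$.

Let $B\to S$ be a bounded projective resolution over $R$. The terms of
$\Hom_R(B,H)$ are summands of products of copies of $H$. So this complex is
$P$-acyclic and has finite flat dimension. It represents the $S$-complex
$\rhom_R(S,H)$, which is therefore isomorphic in the derived category of $S$ to
a bounded complex $V$ of free $S$-modules. By Lemma~\ref{acyc}(b), the complex
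$V$ is $P$-acyclic.

Let $F\to k$ be a resolution by finite rank free $S$-modules that is a DG
algebra; see~\cite{tate}. Set $F^*=\Hom_S(F,S)$. The homology of $F\otimes_SV$
is a $k$-vector space, and cycles representing a basis give a quasiisomorphism
$\bigoplus_{i\in I}\shift^{n_i}F\to F\otimes_SV$ of DG $F$-modules. Both sides
are semifree, so this is a homotopy equivalence. Applying $F^*\otimes_F-$ gives
a homotopy equivalence
$$\textstyle\bigoplus_{i\in I}\shift^{n_i}F^*\to F^*\otimes_SV\cong\Hom_S(F,V).$$
The right side represents $\rhom_R(k,H)\not\simeq0$, so $I$ is nonempty. The
right side is also $P$-acyclic, since
$\Hom_R(P,\Hom_S(F,V))\cong\Hom_S(F,\Hom_R(P,V))$. Hence $F^*$ is $P$-acyclic,
that is, $\rhom_S(k,\Hom_R(P,S))\simeq0$.

The homology of $K$ has finite length, so
$\rhom_S(K,\Hom_R(P,S))\simeq0$ as well. In other words, $\Hom_S(K,S)$ is
$P$-acyclic. By Matlis duality, $\Hom_S(K,S)$ is quasiisomorphic to the bounded
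complex $\Hom_S(K\otimes_SE,E)$. So $\Hom_S(K\otimes_SE\otimes_RP,E)$ is exact.
It follows that $K\otimes_SE\otimes_RP$ is exact, and hence so is $E\otimes_RP$.

For the converse, assume that $S$ is not Gorenstein and that
$\rhom_R(k,H)\simeq0$. Let $F'\to R/\p$ be a resolution by finite rank free
$R$-modules, and let $U$ be the mapping cone of a semiprojective resolution
$L\to\Hom_R(F',R)$. Then $U$ is an exact complex of projective modules. We have
\begin{gather*}
E\otimes_R\Hom_R(F',R)\cong\Hom_R(F',E)\simeq k,\\
E\otimes_RL\simeq E\otimes^{\mathbf L}_S\rhom_S(k,S)\simeq
\textstyle\bigoplus_{i}\bigl(\shift^{-i}E\otimes^{\mathbf L}_Sk\bigr)^{\mu^i},
\end{gather*}
where the $\mu^i$ are the Bass numbers of $S$. Infinitely many of them are
nonzero, so the total homology of $E\otimes_RL$ is either zero or of infinite
length over $S$. Hence $E\otimes_RU$ is not exact.

Let $B'\to K$ be a bounded projective resolution over $R$, and set
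$P=B'\otimes_RU$. This is an exact complex of projective modules. The homology
of $K$ has finite length over $S$, so the bounded complex $\Hom_R(B',H)$ is
exact. By Lemma~\ref{acyc}(b), the complex
$\Hom_R(P,H)\cong\Hom_R(U,\Hom_R(B',H))$ is exact. However,
$E\otimes_RP\simeq K\otimes_S(E\otimes_RU)$ is not exact. So $P$ is not totally
acyclic, and $H$ is not a test module by Proposition~\ref{reduce}.
\end{proof}

Together with Remark~\ref{noeth}, this determines the optimal rank for these
rings.

\begin{cor}\label{rank}
Let $R$ be a commutative noetherian ring of finite Krull dimension. The least
rank of a free test module is $0$ if $R$ is Gorenstein. It is $1$ if the
non-Gorenstein locus is nonempty and contained in $\cosupp(R)$. In all other
cases it is $\aleph_0$. \qed
\end{cor}

\begin{ex}\label{affine}
Let $R$ be a finitely generated commutative algebra over a field.
Nakamura~\cite{nakamura} shows that $\cosupp(R)=\operatorname{Spec}(R)$. So an
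exact sequence $G$ of Gorenstein projective modules, finitely generated or not,
has Gorenstein projective cokernels as soon as $\Hom_R(G,R)$ is exact.
\end{ex}

\begin{ex}\label{complete}
Let $(R,\m)$ be a complete noetherian local ring, and let $E$ be the injective
hull of $R/\m$. From $R\cong\Hom_R(E,E)$ one gets $\cosupp(R)=\{\m\}$. So $R$ is
a test module if and only if it is Gorenstein on the punctured spectrum. For
instance, no free module of finite rank is a test module over
$\mathbb F_2[\![t,x,y]\!]/(x,y)^2$. Under the continuum hypothesis this ring has
cardinality $\aleph_1$, and then the rank in Theorem~\ref{thma} is optimal for
$n=0$.
\end{ex}

We end with the problems that our methods leave open.

\begin{question}\label{open}
Is it a theorem of ZFC that every ring has a free test module? Is
$R^{(\aleph_0)}$ always a test module? In particular, can the rank $\aleph_n$ in
Theorem~\ref{thma} be lowered when $n\geq1$?
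\end{question}

By Theorem~\ref{thmb}, a ring without a free test module cannot be constructed
in ZFC, unless $\omega_1$-strongly compact cardinals are inconsistent.

\end{document}
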